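\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\bR{\mathbb R}\def\bC{\mathbb C}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cH{\mathcal H}
\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fd{\mathfrak d}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fJ{\mathfrak J}
\def\bE{\mathbb E}\def\bp{\mathbf p}
\def\lan{\langle}\def\ran{\rangle}\def\inv{^{-1}}

\begin{document}

\title[Spectral synthesis on groups of polynomial growth]
{Spectral synthesis\\ and Schwartz extensions of Fourier transforms\\ on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For many nilpotent Gelfand pairs, the invariant Schwartz functions are known to form an algebra of smooth functions on a closed subset of $\bR^d$, so that Whitney's theorems on ideals and on extensions apply to them. We show that such a theory needs neither commutativity nor a Euclidean model of the spectrum.

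Let $G$ have polynomial growth, and be either a Lie group with finitely many components or a finitely generated group. We prove that every closed bi-invariant space of tempered distributions on $G$ is spanned by the exponential polynomials it contains. On a simply connected nilpotent Lie group of any step, this gives a primary decomposition of all closed two-sided ideals of the Schwartz algebra. For these groups we also prove a Whitney extension theorem for arbitrary subsets of the unitary dual.

Lastly, we prove that one-sided synthesis holds on $G/H$ for every Gelfand pair $(G,H)$, and that it fails on the Heisenberg group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation}

This paper is about the local structure of the Schwartz algebra of a group of polynomial growth. The question has two dual forms. One may ask whether a closed ideal is determined by the jets of its Fourier transforms at the points of the unitary dual. Or one may ask whether an invariant space of tempered distributions is determined by the elementary functions it contains.

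On $\bR^n$ the subject rests on two theorems of Whitney. The spectral theorem \cite{W2} says that a closed ideal of smooth functions is determined by its Taylor series. Dually, a closed translation-invariant subspace of $\cS'(\bR^n)$ is spanned by functions $p(x)e^{i\lan\xi,x\ran}$, with $p$ a polynomial \cite{Sc}. The extension theorem \cite{W1} says which fields of Taylor series on a closed set come from a smooth function.

Let $(N,K)$ be a nilpotent Gelfand pair. In the terminology of Fischer, Ricci and Yakimova \cite{FRY}, it has \emph{property (S)} if the spherical transform identifies $\cS(N)^K$ with the restrictions of Schwartz functions to the spectrum, embedded in some $\bR^d$. They prove this for several families by induction on quotient pairs. Whitney's theorems can then be transported to $\cS(N)^K$. This route only reaches $K$-invariant functions, and it requires commutativity, which forces $N$ to have step at most two \cite{BJR}. Our purpose is to prove both theorems on the unitary dual itself.

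Throughout the paper, $G$ is a group of polynomial growth which is either a Lie group with finitely many components or a finitely generated discrete group. A \emph{polynomial} on $G$ is a continuous function of polynomial growth whose translates span a finite-dimensional space. An \emph{exponential polynomial} is a finite sum
\begin{equation}\label{exppol}
\omega(x)=\sum_jp_j(x)\lan\pi(x)v_j,v'_j\ran ,
\end{equation}
where $\pi$ is an irreducible unitary representation, $v_j,v'_j\in\cH_\pi$, and the $p_j$ are polynomials. We consider the following property of $G$:
\begin{center}
(W)\quad\begin{tabular}{c}
\emph{Each weak-$*$ closed bi-invariant subspace of $\cS'(G)$ is the}\\
\emph{closed linear span of the exponential polynomials it contains.}
\end{tabular}
\end{center}

Our main result, Theorem \ref{main}, is that \emph{every such group has property (W)}. This includes groups which are not of type I, such as the Mautner group and the discrete Heisenberg group. We also prove the following.
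\begin{itemize}
\item On a simply connected nilpotent Lie group $N$, each closed two-sided ideal $I$ of $\cS(N)$ is the intersection of the closures of the ideals $I+(\ker\pi)^k$. The smallest closed ideal with a given hull consists of the functions whose Fourier transform is flat on that hull (Corollary \ref{primary}).
\item A field of jets on an arbitrary subset of $\widehat N$ comes from a Schwartz function if and only if it does so, with uniform bounds, on every pair of points (Theorem \ref{extension}).
\item For every Gelfand pair $(G,H)$, synthesis holds for all closed $G$-invariant subspaces of $\cS'(G/H)$ (Theorem \ref{gelfand}).
\item On the Heisenberg group there is a non-zero closed left-invariant subspace of $\cS'$ which contains no non-zero exponential polynomial (Proposition \ref{failure}). So bi-invariance cannot be weakened in (W).
\end{itemize}

The dual $\widehat G$ is in general not Hausdorff and has no coordinates, and there are too few central multipliers to localise on it. We replace central cut-offs by a one-sided partition of unity made of truncated matrix coefficients. The coefficients are selected by a nearest-point projection in a Hilbert space. Property (W) then follows from two facts:
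\begin{enumerate}
\item[(i)] a function belongs to a closed left ideal if each of its jets is the jet of an element of the ideal;
\item[(ii)] for a two-sided ideal, the only obstructions to matching a jet, after a spectral cut-off, are exponential polynomials.
\end{enumerate}
Neither the orbit method nor a stratification of the dual is used.

\subsection{The state of the art about property (W)}

For compact groups, (W) is part of the Peter--Weyl theory. For $\bR^n$ it is the theorem recalled above. The polynomial factors are needed, and the analogous statement for $L^1$ and $L^\infty$ is false on every non-compact abelian group \cite{Ma}.

For non-commutative groups, the starting point is Dixmier's functional calculus \cite{D1}, see also \cite{Hu}. It leads to the Wiener property \cite{Le,Lo1}, which concerns ideals with empty hull, and to the existence of a smallest ideal with a given hull \cite{Lu1}. For the Schwartz algebra of the Heisenberg group, these smallest ideals are described in \cite{Lu3}.

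On a general nilpotent Lie group, the closest results concern a single point of the dual. Howe \cite{Ho} determined $\pi(\cS(N))$. Ludwig \cite{Lu2} studied ideals whose hull is one point, and du Cloux \cite{dC} developed the theory of jets at such a point. The ideals supported at a character or at a flat orbit are described in \cite{AL,LM}. Smooth operator fields along suitable submanifolds of the dual are extended to Schwartz functions in \cite{LLM}. To our knowledge, no description of all closed ideals, and no extension theorem for arbitrary subsets, was available for general nilpotent groups.

For Gelfand pairs, results on property (S) can be found in \cite{ADR1,ADR2,FRY}. Whenever (S) holds, it implies Corollary \ref{spherical} below. We neither use nor prove property (S) here.

Some of our tools are classical. Lemmas \ref{calculus} and \ref{units} are versions of results in \cite{D1,Hu,Lu1}. The plan of patching local approximants is Whitney's. Lemma \ref{index} uses the Pimsner--Popa inequality \cite{PP}, in the spirit of Izumi's work on simple $C^*$-algebras \cite{Iz}.

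\subsection{Plan of the paper}

Section \ref{s-gen} fixes the notation and collects the functional calculus. The partition of unity is constructed in Section \ref{s-part}. Fact (i) is proved in Section \ref{s-local}, and fact (ii) in Section \ref{s-lift}, which ends with the main theorem. Section \ref{s-ext} contains the extension theorem. In Section \ref{s-gel} we apply the method to Gelfand pairs and give the one-sided counterexample.

\section{Generalities on groups of polynomial growth}\label{s-gen}

We first introduce the algebras to be used, then polynomials and jets, and finally the functional calculus.

\subsection{Definitions and notation}

The group $G$ is unimodular. Let $w$ be one plus the word length relative to a compact symmetric generating neighbourhood of the identity. Thus $w(x\inv)=w(x)$ and $w(xy)\le w(x)+w(y)$. The set $\{w\le R\}$ has measure $O(R^Q)$ for some integer $Q$. Put
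$$
\|f\|_m=\int_G|f|\,w^m ,\qquad \|f\|_{(m)}=\sum_{|\alpha|\le m}\|X^\alpha f\|_m ,
$$
where the $X^\alpha$ are monomials in a basis of right-invariant vector fields. The first family of norms defines a Fr\'echet $*$-algebra $\cA$, and the second defines $\cS(G)$. We have
$$
\|f*g\|_m\le\|f\|_m\|g\|_m,\qquad \|f*g\|_{(m)}\le\|f\|_{(m)}\|g\|_m .
$$
We write $\cA^+=\bC\delta+\cA$, with $\delta$ the Dirac mass at the identity. Juxtaposition of functions denotes their pointwise product.

Let $I_0$ be a closed left-invariant subspace of $\cS(G)$. Its closure $I$ in $\cA$ is a left ideal, which is two-sided if $I_0$ is bi-invariant. Moreover
\begin{equation}\label{smoothing}
I\cap\cS(G)=I_0 .
\end{equation}
Indeed $k*I\subset I_0$ for $k\in C_c^\infty(G)$, and we can let $k$ run through an approximate identity.

The \emph{hull} of a two-sided ideal is the closed set of those $\pi\in\widehat G$ which vanish on it. We use three known facts.
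\begin{enumerate}
\item[(F1)] There is a proper continuous homomorphism with cocompact image from $G$ to a group $N\rtimes K$, where $N$ is a simply connected nilpotent Lie group and $K$ is a compact Lie group \cite{Lo1,Lo2}.
\item[(F2)] For every $\pi\in\widehat G$, the $C^*$-algebra $\pi(C^*(G))$ is simple \cite{MR}. (A connected Lie group of polynomial growth is of type R, a finitely generated one is virtually nilpotent, and the property passes to finite extensions.)
\item[(F3)] Every closed subset of $\widehat G$ is a Baire space \cite[3.4.13]{D2}.
\end{enumerate}

\begin{lemma}\label{finite}
Let $\pi\in\widehat G$ and let $\tau$ be a unitary representation on $\bC^d$. Then $\tau\otimes\pi$ is a finite sum of irreducible representations. Consequently $(\tau\otimes\pi)(C^*(G))$ is a finite direct sum of simple algebras.
\end{lemma}

\begin{proof}
Let $P\ne0$ be a projection commuting with $\tau\otimes\pi$. Its partial trace over $\bC^d$ commutes with $\pi$, so it is a scalar $t$. Since $P\le d\,t$, we have $t\ge1/d$. The partial trace of the identity is $d$, so there are at most $d^2$ mutually orthogonal such projections. The last assertion follows from (F2).
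\end{proof}

\subsection{Polynomials and jets}

Using (F1), we regard functions on $N\rtimes K$ as functions on $G$. When $G=N$, we take $K$ trivial. Let $\cP$ be the algebra spanned by the products of an ordinary polynomial on $N$ and a finite-dimensional matrix coefficient of $K$. Its elements are polynomials in the sense of the Introduction.

A finite-dimensional representation of $N\rtimes K$ with coefficients in $\cP$ will be called \emph{polynomial}. The group $N$ acts unipotently in it, so its irreducible subquotients are unitary representations of $K$.

Write $\fn=\fn_1\oplus\dots\oplus\fn_s$, with $K$-invariant complements in the lower central series, and choose $K$-invariant Euclidean norms. Let $\nu=2\,s!$ and
$$
q(\exp(Y)k)=\sum_j|Y_j|^{\nu/j}.
$$
Then $q\in\cP$ and $q(x\inv)=q(x)$. Also $1+q$ is comparable to $w^\nu$, see \cite{Gu}. Give $\fn_j$ the weight $j$. By the Campbell--Hausdorff formula, $q(\exp Y\exp Y')-q(\exp Y)$ has weighted degree at most $\nu$, and each of its monomials involves $Y'$. Hence
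\begin{equation}\label{increment}
|q(xy)-q(x)|\le C\,w(x)^{\nu-1}w(y)^\nu .
\end{equation}

Fix an increasing sequence of finite-dimensional subspaces $\cP_M$, $M\ge1$, which exhaust $\cP$, are bi-invariant under $N\rtimes K$, and satisfy $1,q,\dots,q^M\in\cP_M$. Fix increasing integers $M^\sharp\ge\nu M$ such that the elements of $\cP_M$ are $O(w^{M^\sharp})$.

The \emph{$M$-jet} of $f\in\cA$ at $\pi$ is the map $p\mapsto\pi(pf)$ on $\cP_M$. We set
$$
|f|_{\pi,M}=\sup\big\{\|\pi(pf)\|:p\in\cP_M,\ |p|\le w^{M^\sharp}\big\}\le\|f\|_{M^\sharp},
$$
and $J_M(\pi)=\{f\in\cA:|f|_{\pi,M}=0\}$. If $V$ is the right regular representation on $\cP_M$, then $J_M(\pi)=\ker(V\otimes\pi)$. So it is a closed two-sided ideal.

When $G=N$, the representation $V\otimes\pi$ is triangular with $\pi$ on the diagonal. Therefore
\begin{equation}\label{powers}
(\ker\pi)^k\subset J_M(\pi)\subset\ker\pi\qquad\text{for }G=N,\ k=\dim\cP_M .
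\end{equation}

\subsection{Functional calculus}

\begin{lemma}\label{calculus}
Let $h=h^*$ be a square matrix over $\cA\cap L^2$ and let $F\in C^\infty(\bR)$. Then $F(h)-F(0)\delta$ has entries in $\cA\cap L^2$.

Moreover, for all $m$ and $\beta$ there is an integer $\gamma=\gamma(m,\beta)$ with the following property. If $R\ge1$, $\|h\|_{L^2}\le c_0R^\beta$ and $\|h\|_k\le c_kR^{\beta+k}$ for all $k\ge0$, then
$$
\|F(h)\|_m\le CR^\gamma\|F\|_{C^\gamma(\bR)},
$$
where $C$ depends only on $m$, $\beta$, the $c_k$ and the size of $h$.
\end{lemma}

\begin{proof}
Given $t\in\bR$, let $S=R(1+|t|)$ and let $h'$ be the restriction of $h$ to $\{w\le S^2\}$. For $|s|\le|t|$, the spectral theorem gives $\|e^{ish'}-\delta\|_{L^2}\le|t|\,\|h\|_{L^2}$.

The $j$-th term of the exponential series is supported in $\{w\le jS^2\}$. Its $L^1$-norm is at most $2^{-j}$ once $j\ge j_0=CS^{\beta+1}$. Use the Cauchy--Schwarz inequality on $\{w\le j_0S^2\}$ and the series outside. This gives $\|e^{ish'}\|_m\le B=CS^{\gamma_0}$, with $\gamma_0$ depending only on $m$ and $\beta$.

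For every $k$,
$$
\|h-h'\|_m\le S^{-2k}\|h\|_{m+k}\le c_{m+k}S^{\beta+m-k}.
$$
Taking $k$ large, we get $|t|B\|h-h'\|_m\le C$. The Dyson series then gives
$$
\|e^{ith}\|_m\le B\exp\big(|t|B\|h-h'\|_m\big)\le CS^{\gamma_0}.
$$
Finally, cut $F$ off outside a neighbourhood of $[-\|h\|_0,\|h\|_0]$ and write $F(h)$ as a Fourier integral of the $e^{ith}$. The integral for $F(h)-F(0)\delta$ also converges in $L^2$.
\end{proof}

We fix once and for all a real function $\Theta\in C^\infty(\bR)$ with $\Theta(t)=0$ for $t\le0$ and $\Theta(t)=1/t$ for $t\ge1/4$. We put $\Xi(t)=1-t\Theta(t)$.

Let $\cA_c$ be the set of the elements $F(k)$, where $k=k^*\in C_c(G)$ and $F$ is real, smooth and zero near $0$. For each $a\in\cA_c$ there is $a'\in\cA_c$ with $a*a'=a'*a=a$.

\begin{lemma}\label{units}\quad
\begin{enumerate}
\item[\rm(i)] Every $f\in\cA$ is in the closure of $\cA_c*f$.
\item[\rm(ii)] Let $U\subset\widehat G$ be open and $\pi_0\in U$. There are $u,c\in\cA_c$ with $u*c=c$, $\pi_0(c)\ne0$, and $\pi(u)=0$ for $\pi\notin U$.
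\item[\rm(iii)] Let $\fJ$ be a two-sided ideal of $\cA$ with hull $E$, and let $k=k^*\in\cA\cap L^2$. Suppose that $F\in C^\infty(\bR)$ vanishes near a closed set which contains $0$ and the spectra of all $\pi(k)$, $\pi\in E$. Then $F(k)\in\fJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $m$ and $n>\gamma(m,0)$. The function $t^n$ is a $C^{n-1}$-limit of functions vanishing near $0$. By Lemma \ref{calculus}, the convolution power $k^{*n}$ is in the $\|\cdot\|_m$-closure of $\cA_c$. Now let $k$ run through a symmetric approximate identity.

(ii) Take a positive element of $C^*(G)$ which vanishes off $U$ and has norm $1$ at $\pi_0$. Approximate it within $1/4$ by $k=k^*\in C_c(G)$. Let $u=F_1(k)$, where $F_1=0$ on $(-\infty,1/3]$ and $F_1=1$ on $[1/2,\infty)$. Let $c=F_2(k)$, where $F_2=0$ on $(-\infty,1/2]$ and $F_2=1$ on $[3/4,\infty)$.

(iii) Let $e=F_1(k)$, where $F_1$ satisfies the same hypothesis as $F$ and equals $1$ on the support of $F$. Since $e$ vanishes on $E$, it lies in the closure of $\fJ$ in $C^*(G)$. Choose $h\in\fJ$ such that $z=\delta-e*e+e*h$ is at $C^*$-distance less than $1/2$ from $\delta$. Then $z\inv=\Theta(z^**z)*z^*$ lies in $\cA^+$ by Lemma \ref{calculus}. Since $z*F(k)=e*h*F(k)\in\fJ$, we are done.
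\end{proof}

When $G=N$, points of $\widehat N$ are closed. By \eqref{powers} and (ii), the hull of $J_M(\pi)$ is then $\{\pi\}$.

\section{Partitions of unity on the dual}\label{s-part}

Fix $\chi\in C_c^\infty(\bR)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $R\ge1$, let $\psi_R=\chi(q/R^\nu)$. This function is symmetric and supported in $\{w\le C_0R\}$, for some $C_0\ge1$. An \emph{$R$-packet at $\pi$} is a function
$$
a(x)=\psi_R(x)\lan v,\pi(x)v\ran,\qquad v\in\cH_\pi,\ \|v\|=1 .
$$
It satisfies $a=a^*$ and $|a|\le1$.

The first statement below says that packets cover any subset of the dual, with total mass independent of $R$. The second says that a packet at $\pi$ sees little more than the jet at $\pi$.

\begin{proposition}\label{partition}
Let $E\subset\widehat G$ be non-empty and $u=u^*\in\cA\cap L^2$. Suppose that $\|(1-\psi_R)u\|_0\le1/8$. Then there are finitely many $R$-packets $a_i$ at points $\pi_i\in E$, and numbers $t_i\ge0$ with $\sum t_i\le4\|u\|_{L^2}^2$, such that
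$$
a=\sum_it_ia_i,\qquad z=\delta-u+a*a
$$
satisfy $\pi(z)\ge1/2$ whenever $\pi\in\overline E$ or $\pi(u)=0$.
\end{proposition}

\begin{proposition}\label{packet}
Let $a$ be an $R$-packet at $\pi$. For $M\ge m$ and $h\in\cA$,
$$
\|a*h\|_m\le CR^{Q+m}\big(|h|_{\pi,M}+R^{-M}\|h\|_{M^\sharp}\big),
$$
where $C$ depends only on $m$ and $M$.
\end{proposition}

With the notation of Proposition \ref{partition}, our partition of unity is the identity
\begin{equation}\label{unity}
\delta=\sum_it_i\,\Theta(z)*a*a_i+\Theta(z)*(\delta-u)+\Xi(z).
\end{equation}

\subsection{Proof of Proposition \ref{partition}}

We may assume $u\ne0$. Let $\Lambda=4\|u\|_{L^2}^2$. In the Hilbert space $L^2(G,\psi_R\,dx)$, consider the convex set $\mathcal C$ of the finite sums
$$
\sum_it_i\lan v_i,\pi_i(\cdot)v_i\ran,\qquad \pi_i\in E,\quad\|v_i\|=1,\quad t_i\ge0,\quad\sum_it_i\le\Lambda .
$$
Let $\varphi$ be the point of $\overline{\mathcal C}$ nearest to $u$. For every $\varphi'\in\mathcal C$,
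$$
\operatorname{Re}\lan\varphi-u,\varphi'\ran\ge\operatorname{Re}\lan\varphi-u,\varphi\ran\ge\|\varphi\|^2-\|u\|\,\|\varphi\|\ge-\tfrac14\|u\|_{L^2}^2 .
$$
Take $\varphi'=\Lambda\lan v,\pi(\cdot)v\ran$, with $\pi\in E$ and $\|v\|=1$. The left-hand side becomes $\Lambda\lan\pi(\psi_R\varphi-\psi_Ru)v,v\ran$. So
$$
\pi(\psi_R\varphi)\ge\pi(\psi_Ru)-\tfrac1{16}\qquad(\pi\in E).
$$

Choose $a\in\psi_R\,\mathcal C$ with $\|a-\psi_R\varphi\|_0\le1/16$. Then $\pi(a)\ge\pi(u)-1/4$ on $E$, and hence on $\overline E$. Since $\pi(a)^2\ge\pi(a)-1/4$, we get $\pi(z)\ge1/2$ on $\overline E$. If $\pi(u)=0$, then $\pi(z)\ge1$. \qed

\subsection{Proof of Proposition \ref{packet}}

We have
$$
a*h(x)=\int_G\psi_R(yx\inv)\lan\pi(y)\pi(x\inv)v,v\ran h(y)\,dy .
$$
Suppose first that $w(x)\le2C_0R$. By \eqref{increment} and the symmetry of $q$, the function $\eta(y)=R^{-\nu}(q(yx\inv)-q(x))$ satisfies $|\eta|\le CR\inv w^\nu$. Taylor's formula for $\chi$ at $q(x)/R^\nu$ gives
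$$
\psi_R(yx\inv)=p_x(y)+O\big(R^{-M}w(y)^{\nu M}\big).
$$
Here $p_x$ is a polynomial of degree less than $M$ in $\eta$, with bounded coefficients. Thus $p_x\in\cP_M$ and $|p_x|\le Cw^{M^\sharp}$. It follows that
$$
|a*h(x)|\le C\big(|h|_{\pi,M}+R^{-M}\|h\|_{M^\sharp}\big).
$$
Integration against $w^m$ over this region costs a factor $CR^{Q+m}$.

If $w(x)>2C_0R$, only the points with $w(y)\ge w(x)/2\ge R$ contribute. So this region adds at most
$$
2^m\|a\|_0\int_{w\ge R}|h|\,w^m\le CR^{Q+m-M^\sharp}\|h\|_{M^\sharp}.
$$
Since $M^\sharp\ge M$, the proof is complete. \qed

\section{From local to global membership}\label{s-local}

In this section we prove the first half of the main theorem. It holds for one-sided ideals.

\begin{proposition}\label{local}
Let $I$ be a closed left ideal of $\cA$ and let $f\in\cA$. If $f\in I+J_M(\pi)$ for every $\pi\in\widehat G$ and every $M$, then $f\in I$.
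\end{proposition}

\begin{proof}
Fix $m$ and let $I_m$ be the closure of $I$ in $\cA$ for the norm $\|\cdot\|_m$. It suffices to prove that $f\in I_m$. Consider the two-sided ideal
$$
\fJ=\{b\in\cA:b*\cA*f\subset I_m\},
$$
and let $E$ be its hull. If $E$ is empty, then $\cA_c\subset\fJ$ by Lemma \ref{units}(iii), and $f\in I_m$ by Lemma \ref{units}(i). We assume that $E$ is non-empty and derive a contradiction.

Fix $M>\gamma(m,2Q)+2Q+2m$. Let $E_n$ be the set of those $\pi\in E$ for which one can write
$$
f=g_\pi+h_\pi,\qquad g_\pi\in I,\quad h_\pi\in J_M(\pi),\quad\|h_\pi\|_{M^\sharp}\le n .
$$
The sets $E_n$ cover $E$. By (F3), there are $n$ and an open set $U$ such that $\emptyset\ne U\cap E\subset\overline{E_n}$. Choose $\pi_0\in U\cap E$, and take $u,c$ as in Lemma \ref{units}(ii).

For large $R$, apply Proposition \ref{partition} to $E_n$ and $u$. Each $\pi\in E$ lies in $\overline{E_n}$ or annihilates $u$. So $\pi(z)\ge1/2$ on all of $E$. Lemma \ref{units}(iii), applied to $k=z-\delta$, gives $\Xi(z)\in\fJ$.

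Let $y\in\cA$. Since $(\delta-u)*c=0$, formula \eqref{unity} gives
\begin{align*}
c*y*f={}&\Xi(z)*c*y*f+\sum_it_i\,\Theta(z)*a*a_i*c*y*g_{\pi_i}\\
&+\sum_it_i\,\Theta(z)*a*a_i*(c*y*h_{\pi_i}).
\end{align*}
The first line of the right-hand side is in $I_m$. We estimate the second.

The sum of the $t_i$ is bounded independently of $R$. Hence $\|a\|_m\le CR^{Q+m}$, and Lemma \ref{calculus} applies to $z-\delta$ with $\beta=2Q$. The functions $c*y*h_{\pi_i}$ lie in $J_M(\pi_i)$ and are bounded in the norm $\|\cdot\|_{M^\sharp}$. By Proposition \ref{packet}, the second line has $\|\cdot\|_m$-norm at most
$$
CR^{\gamma(m,2Q)}\,R^{Q+m}\,R^{Q+m-M}.
$$
This tends to $0$ as $R\to\infty$. Therefore $c*y*f\in I_m$ for every $y$, that is, $c\in\fJ$. But $\pi_0\in E$ and $\pi_0(c)\ne0$, a contradiction.
\end{proof}

\section{Lifting jets to a two-sided ideal}\label{s-lift}

Proposition \ref{local} requires the jets of $f$ to be attained exactly, whereas duality only gives approximations. The next statement closes this gap. An exponential polynomial $\omega$ acts on $\cA$ by $g\mapsto\int g\,\omega$. In this section its coefficients $p_j$ are always taken in $\cP$.

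\begin{proposition}\label{lift}
Let $I$ be a two-sided ideal of $\cA$. Suppose that $f\in\cA$ is annihilated by every exponential polynomial which annihilates $I$. Then $a*f\in I+J_M(\pi)$ for all $a\in\cA_c$, $\pi\in\widehat G$ and $M$.
\end{proposition}

In Section \ref{ss-layers} we cut a jet into finitely many layers. In Section \ref{ss-index} we show that a submodule of a layer is finitely generated after a cut-off. The proposition is then proved by elimination, one layer at a time.

\subsection{Layers}\label{ss-layers}

Let $J$ be a two-sided ideal of $\cA$. A \emph{layer} on $J$ is a map
$$
\Gamma(g)=\sigma(\bp g):\cH_\sigma\longrightarrow\bC^d\otimes\cH_\sigma\qquad(g\in\cA),
$$
where $\sigma\in\widehat G$ and $\bp$ is a column with $d$ entries in $\cP$. We require that, for some unitary representation $\tau$ on $\bC^d$,
\begin{equation}\label{layer}
\Gamma(b*g*b')=(\tau\otimes\sigma)(b)\,\Gamma(g)\,\sigma(b')\qquad(g\in J,\ b,b'\in\cA^+).
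\end{equation}
Then $J\cap\ker\Gamma$ is again a two-sided ideal.

A \emph{chain} is a finite sequence $\cA=J^0\supset J^1\supset\dots\supset J^n$ in which each $J^{r+1}$ is obtained from $J^r$ in this way. We call an ideal \emph{accessible} if it contains the last term of a chain. A layer on $J$ is a layer on every smaller ideal. Hence finite intersections of accessible ideals are accessible.

\begin{lemma}\label{chain}
For every polynomial representation $V$ and every $\pi\in\widehat G$, the ideal $\ker(V\otimes\pi)$ is accessible.
\end{lemma}

\begin{proof}
We use induction on the length of $V$. If $V$ is irreducible, apply Lemma \ref{finite} and use layers with $\bp=1$.

Otherwise, choose submodules $V_1\subset V_2\subset V$ such that $V_1$ and $V/V_2$ are irreducible. Denote these two unitary representations by $\tau_1$ and $\tau_2$, and put $V'=V_2\oplus V/V_1$. In block triangular form, all entries of $V$ are coefficients of $V'$, except those of the corner block $B(x):V/V_2\to V_1$.

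Let $\bp(x)=B(x)\tau_2(x)\inv$ and $\tau=\tau_1\otimes\tau_2^*$. Multiplying the block matrices gives
\begin{equation}\label{cocycle}
\bp(xyx')=\tau(x)\bp(y)+\mathbf r_{x,x'}(y),
\end{equation}
where the entries of $\mathbf r_{x,x'}$ are linear combinations of coefficients of $V'\otimes\tau_2^*$.

By Lemma \ref{finite} and the inductive hypothesis, the ideal
$$
J=\ker(V'\otimes\tau_2^*\otimes\tau_2\otimes\pi)
$$
is accessible. Let $\sigma$ be an irreducible component of $\tau_2\otimes\pi$. For $g\in J$ we have $\sigma(\mathbf r_{x,x'}g)=0$. So \eqref{cocycle} shows that $g\mapsto\sigma(\bp g)$ is a layer on $J$.

Suppose that $g\in J$ is killed by these finitely many layers. Then $(\tau_2\otimes\pi)(\bp g)=0$, and so $\pi(Bg)=0$. Also $(V'\otimes\pi)(g)=0$, because $\tau_2^*\otimes\tau_2$ contains the trivial representation. Hence $(V\otimes\pi)(g)=0$.
\end{proof}

\subsection{A finite index argument}\label{ss-index}

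\begin{lemma}\label{index}
Let $\sigma\in\widehat G$, let $\tau$ be a unitary representation on $\bC^d$, and put $\rho=\tau\otimes\sigma$. Let $Y$ be a linear space of columns with $d$ entries in $\sigma(\cA)$, such that $\rho(\cA)Y\subset Y$ and $Y\sigma(\cA)\subset Y$. Let $P$ be the orthogonal projection onto the closed span of $Y\cH_\sigma$. Then, for every $a\in\cA$, the operator $\rho(a)P$ is a norm limit of operators $\rho(a)h$ with $h\in\operatorname{span}YY^*$.
\end{lemma}

\begin{proof}
Put $\fa=\sigma(C^*(G))$ and $\fb=\rho(C^*(G))\subset M_d(\fa)$.

\emph{Step 1.} We construct a bounded $\fb$-bimodule map $\bE:M_d(\fa)\to\fb$ with
\begin{equation}\label{PP}
x\le d^2\,\bE(x)\qquad(x\ge0).
\end{equation}
Let $\alpha:\cA\to M_d(\cA)$ be the $*$-homomorphism $g\mapsto\tau g$. For $F\in M_d(\cA)$, put
$$
\bE_0F(x)=\operatorname{tr}\big(\tau(x)\inv F(x)\big).
$$
Then $\bE_0(\alpha(g)*F*\alpha(g'))=g*\bE_0F*g'$. Write $F=\sum\epsilon_{jk}\alpha(g_{jk})$, where the $\epsilon_{jk}$ are the matrix units and the $g_{jk}$ are the entries of $F\tau\inv$. We obtain
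$$
\bE_0(F^**F)=\sum g_{jk}^**g_{jk},\qquad F^**F\le d^2\alpha\big(\bE_0(F^**F)\big),
$$
the inequality holding in $M_d(C^*(G))$.

The operator $\rho(\bE_0F)$ depends only, and continuously, on the image of $F$ in $M_d(\fa')$, where $\fa'=(\tau^*\otimes\rho)(C^*(G))$. Since $\tau^*\otimes\rho$ contains $\sigma$, Lemma \ref{finite} shows that $\fa$ is a direct summand of $\fa'$. Let $\bE$ be the restriction of $\rho\circ\bE_0$ to the summand $M_d(\fa)$. Applying $\sigma$ to the inequality above gives \eqref{PP}.

\emph{Step 2.} The closed span $\fd$ of $YY^*$ is a $C^*$-algebra, and it is an ideal in $\fd+\fb$. So it has an increasing approximate unit $(e_i)$ which commutes asymptotically with $\fb$, see \cite[3.12.14]{Pe}. We have $e_i\to P$ strongly. The sequence $x_i=\bE(e_i)$ is bounded, positive, increasing and asymptotically central in $\fb$.

By Lemma \ref{finite}, $\fb$ is a finite sum of simple algebras. Let $\lambda$ be the central multiplier whose value on each summand is the supremum of the norms of the components of the $x_i$. We claim that
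\begin{equation}\label{strict}
\|(\lambda-x_i)b\|\longrightarrow0\qquad(b\in\fb).
\end{equation}

We may assume that $\fb$ is simple. In the algebra of bounded sequences modulo null sequences, $y=(\lambda-x_i)_i$ commutes with $\fb$. If $y\fb\ne0$, some irreducible representation of $C^*(y,\fb)$ is non-zero on $\fb$ and sends $y$ to a scalar $\kappa\in(0,\lambda]$. This representation is isometric on $\fb$. Therefore
$$
\limsup_i\|b^*(\lambda-x_i)b\|\ge\kappa\qquad\text{whenever }\|b\|=1 .
$$
Now choose $i_0$ with $\|x_{i_0}\|>\lambda-\kappa/2$. Let $b=F(x_{i_0})$ have norm one, with $F$ real and supported in $(\lambda-\kappa/2,\infty)$. For $i\ge i_0$,
$$
0\le b(\lambda-x_i)b\le b(\lambda-x_{i_0})b\le\kappa/2 .
$$
This contradiction proves \eqref{strict}.

\emph{Step 3.} For $j\ge i$, \eqref{PP} gives $e_j-e_i\le d^2(x_j-x_i)\le d^2(\lambda-x_i)$. Letting $j\to\infty$, we get $0\le P-e_i\le d^2(\lambda-x_i)$. By \eqref{strict},
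$$
\|\rho(a)(P-e_i)\|^2\le\|\rho(a)(P-e_i)\rho(a)^*\|\longrightarrow0 .
$$
It remains to approximate $e_i$ by elements of $\operatorname{span}YY^*$.
\end{proof}

Let $\cD$ be the linear span of the maps $g\mapsto b*(pg)$ on $\cA$, with $b\in\cA^+$ and $p\in\cP$. If $p(xy)=\sum_jp'_j(x)p''_j(y)$, then
$$
p(b*g)=\sum_j(p'_jb)*(p''_jg).
$$
So $\cD$ is closed under composition. For $D\in\cD$ and $\sigma\in\widehat G$, every functional $g\mapsto\lan\sigma(Dg)v,v'\ran$ is an exponential polynomial.

\begin{corollary}\label{section}
Let $\Gamma$ be a layer on a two-sided ideal $J$, and let $a\in\cA_c$. There is $L\in\cD$ such that $L(\cA)\subset J$ and $\Gamma(Lg)=\Gamma(a*g)$ for all $g\in J$.
\end{corollary}

\begin{proof}
Take $a'\in\cA_c$ with $a*a'=a$, and apply Lemma \ref{index} to $Y=\Gamma(J)$. We obtain $g_k,g'_k\in J$ such that the matrix
$$
H=\sum_k(\bp g_k)*(\bp g'_k)^*
$$
satisfies $\|\rho(a')(P-\sigma(H))\|<1/2$. Put
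$$
Z=\delta-\alpha(a')*(\delta-H),\qquad T=\Theta(Z^**Z)*Z^* .
$$
By Lemma \ref{calculus}, $T\in M_d(\cA^+)$.

The operator $\sigma(Z)$ commutes with $P$, and on the range of $P$ it is within $1/2$ of the identity. So $\sigma(Z)\sigma(T)P=P$. Also $\rho(a)\sigma(Z)=\rho(a)\sigma(H)$. Hence
$$
\rho(a)P=\rho(a)\sigma(H)\sigma(T)P .
$$
Define
$$
Lg=\sum_ka*g_k*\big((\bp g'_k)^**T*(\bp g)\big).
$$
Then $L\in\cD$ and $L(\cA)\subset J$. By \eqref{layer}, $\Gamma(Lg)=\rho(a)\sigma(H)\sigma(T)\Gamma(g)$. If $g\in J$, then $\Gamma(g)=P\Gamma(g)$, and this expression equals $\rho(a)\Gamma(g)=\Gamma(a*g)$.
\end{proof}

\subsection{Proof of Proposition \ref{lift}}

By Lemma \ref{chain}, there is a chain $(J^r)$ whose last term lies in $J_M(\pi)$. We prove by induction on $r$ that, for every $a\in\cA_c$, there is $D\in\cD$ with
\begin{equation}\label{elim}
Dg-a*g\in I\ \ (g\in\cA),\qquad D(I)\subset J^r,\qquad Df\in J^r .
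\end{equation}
For the last value of $r$, this gives $a*f\in I+J_M(\pi)$.

For $r=0$, take $Dg=a*g$. Assume the assertion for $r$, and let $J^{r+1}=J^r\cap\ker\Gamma$. Given $a$, choose $a'\in\cA_c$ with $a*a'=a$, and let $D'$ satisfy \eqref{elim} for $a'$. Let $L$ be given by Corollary \ref{section} for $a$ and the ideal $I\cap J^r$. Put
$$
Dg=a*D'g-LD'g .
$$
Then $Dg-a*g=a*(D'g-a'*g)-LD'g\in I$ for all $g\in\cA$. Also $D$ maps both $I$ and $f$ into $J^r$.

If $g\in I$, then $D'g\in I\cap J^r$, so $\Gamma(Dg)=0$. Thus the matrix entries of $g\mapsto\Gamma(Dg)$ are exponential polynomials which annihilate $I$. By hypothesis they annihilate $f$, so $\Gamma(Df)=0$. This proves \eqref{elim} for $r+1$. \qed

\subsection{The main theorem}

We now combine Propositions \ref{local} and \ref{lift}.

\begin{theorem}\label{main}
Let $G$ be a group of polynomial growth which is either a Lie group with finitely many components or a finitely generated discrete group. Then every weak-$*$ closed bi-invariant subspace $W$ of $\cS'(G)$ is the closed linear span of the exponential polynomials it contains. Their polynomial coefficients can be taken in $\cP$.
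\end{theorem}

\begin{proof}
Let $I_0\subset\cS(G)$ be the annihilator of $W$, and let $I$ be its closure in $\cA$. An exponential polynomial lies in $W$ if and only if it annihilates $I$.

Suppose that $f\in\cS(G)$ is annihilated by all these exponential polynomials. By Propositions \ref{lift} and \ref{local}, $a*f\in I$ for every $a\in\cA_c$. By Lemma \ref{units}(i) and \eqref{smoothing}, $f\in I_0$. The Hahn--Banach theorem concludes the proof.
\end{proof}

On a simply connected nilpotent Lie group $N$, we say that $f$ is \emph{flat} on $E\subset\widehat N$ if $\pi(pf)=0$ for all $\pi\in E$ and all ordinary polynomials $p$.

\begin{corollary}\label{primary}
Let $N$ be a simply connected nilpotent Lie group, and let $\fm_\pi$ be the kernel of $\pi\in\widehat N$ in $\cS(N)$.
\begin{enumerate}
\item[\rm(i)] Every closed two-sided ideal $I$ of $\cS(N)$ satisfies
$$
I=\bigcap_{\pi\in\widehat N}\ \bigcap_{k\ge1}\ \overline{I+\fm_\pi^k}.
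$$
\item[\rm(ii)] Let $E\subset\widehat N$ be closed. The smallest closed two-sided ideal with hull $E$ consists of the functions which are flat on $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $f\notin I$, some exponential polynomial \eqref{exppol} with coefficients in $\cP$ annihilates $I$ but not $f$. By \eqref{powers}, it annihilates $\fm_\pi^k$ for large $k$.

(ii) The flat functions form a closed two-sided ideal. Its hull is $E$, by Lemma \ref{units}(ii) and \eqref{powers}.

Let $I$ be any closed two-sided ideal with hull $E$. Let $\omega\ne0$ be an exponential polynomial at $\pi$, with coefficients in $\cP$, which annihilates $I$. For large $M$ it annihilates $\overline I+J_M(\pi)$, the closure being taken in $\cA$. This ideal is not dense, so its hull is non-empty by Lemma \ref{units}(i) and (iii). The hull of $J_M(\pi)$ is $\{\pi\}$, and hence $\pi\in E$. Thus $\omega$ annihilates the functions flat on $E$. By Theorem \ref{main}, these functions belong to $I$.
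\end{proof}

\section{Schwartz extensions on nilpotent groups}\label{s-ext}

In this section $G=N$ is a simply connected nilpotent Lie group of dimension $n$, and $E$ is any non-empty subset of $\widehat N$. A \emph{field of jets} on $E$ assigns to each $\pi\in E$ a linear map $F_\pi$ from $\cP$ to the bounded operators on $\cH_\pi$.

\begin{theorem}\label{extension}
For a field of jets $F$ on $E$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] There is $f\in\cS(N)$ with $\pi(pf)=F_\pi(p)$ for all $\pi\in E$ and $p\in\cP$.
\item[\rm(ii)] For every $M$ there is $C_M$ with the following property. For any $\pi,\pi'\in E$ there is $g\in\cS(N)$ such that $\|g\|_{(M)}\le C_M$ and
$$
\pi(pg)=F_\pi(p),\qquad\pi'(pg)=F_{\pi'}(p)\qquad(p\in\cP_M).
$$
\end{enumerate}
\end{theorem}

For $N=\bR^n$, condition (ii) amounts to Whitney's two-point compatibility conditions, together with rapid decay.

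We write $|g|_{E,M}=\sup_{\pi\in E}|g|_{\pi,M}$, and use the same notation for fields of jets. Let $[g]_m$ be the $\|\cdot\|_{(m)}$-distance from $g$ to the Schwartz functions which are flat on $E$. These seminorms define the Fr\'echet topology of the quotient by the flat functions, and $|g|_{E,M}\le[g]_{M^\sharp}$.

\subsection{A smooth partition of unity}

\begin{lemma}\label{smooth}
There are increasing integers $\kappa(m)\ge m$ with the following property. For every $M$ and all large $R$, there are finitely many $\pi_i\in E$ and $b_i\in\cS(N)$ such that, for $m\le M$,
\begin{align}
\sum_i\|b_i*h_i\|_{(m)}&\le CR^{\kappa(m)}\max_i\|h_i\|_m,\label{e1}\\
\sum_i\|b_i*h_i\|_{(m)}&\le CR^{\kappa(m)}\max_i\big(|h_i|_{\pi_i,M}+R^{-M}\|h_i\|_{M^\sharp}\big),\label{e2}\\
\Big[g-\sum_ib_i*g\Big]_m&\le CR^{\kappa(m)-M}\|g\|_{(M^\sharp)}.\label{e3}
\end{align}
The constant $C$ does not depend on $R$ or on $h_i,g\in\cS(N)$.
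\end{lemma}

\begin{proof}
Let $u_0$ be a fixed even probability density in $C_c^\infty(\fn)$, rescaled by the factor $1/R$ and carried to $N$ by the exponential map. Define $u$ by $\delta-u=(\delta-u_0)^{*M}$. Then $u=u^*$ is supported in a compact set independent of $R$, and
$$
\|u\|_{L^2}\le CR^{n/2},\qquad\|u\|_{(m)}\le CR^m,\qquad\|(\delta-u)*g\|_{(m)}\le CR^{-M}\|g\|_{(m+M)} .
$$
Apply Proposition \ref{partition} to $E$ and $u$, and put $b_i=t_i\,u*\Theta(z)*a*a_i$.

We have $\sum t_i\le CR^n$, so Lemma \ref{calculus} applies to $z-\delta$ with $\beta=2(n+Q)$. Hence $\|u*\Theta(z)*a\|_{(m)}$ and $\|u*\Theta(z)\|_{(m)}$ are bounded by powers of $R$ whose exponents do not depend on $M$. This gives \eqref{e1}, and Proposition \ref{packet} gives \eqref{e2}.

By \eqref{unity},
$$
g-\sum_ib_i*g=(\delta-u)*g+u*\Theta(z)*(\delta-u)*g+u*\Xi(z)*g .
$$
Lemma \ref{units}(iii), applied to the ideals $J_L(\pi)$ with $\pi\in E$, shows that the last term is flat on $E$. Since $m+M\le M^\sharp$, we obtain \eqref{e3}.
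\end{proof}

Adding \eqref{e2} and \eqref{e3}, we get, for $L\ge m$ and all large $S$,
\begin{equation}\label{interp}
[g]_m\le CS^{\kappa(m)}\big(|g|_{E,L}+S^{-L}\|g\|_{(L^\sharp)}\big).
\end{equation}

\subsection{Proof of Theorem \ref{extension}}

Only the implication from (ii) to (i) needs proof. Fix $M$. Let $g_{\pi,\pi'}$ be the functions given by (ii) at the order $M^\sharp$, and let $g_\pi=g_{\pi,\pi}$. With the notation of Lemma \ref{smooth}, put
$$
f^M_R=\sum_ib_i*g_{\pi_i}.
$$
For $\pi\in E$,
\begin{align*}
f^M_R-g_\pi={}&\sum_ib_i*(g_{\pi_i}-g_{\pi_i,\pi})+\sum_ib_i*(g_{\pi_i,\pi}-g_\pi)\\
&+\Big(\sum_ib_i*g_\pi-g_\pi\Big).
\end{align*}
The second sum lies in $J_M(\pi)$. The first is estimated by \eqref{e2}, because $g_{\pi_i}-g_{\pi_i,\pi}\in J_M(\pi_i)$. The last term is estimated by \eqref{e3}. Using also \eqref{e1}, we find that, whenever $L^\sharp\le M$,
\begin{equation}\label{approx}
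|f^M_R-F|_{E,L}\le CR^{\kappa(L^\sharp)-M},\qquad\|f^M_R\|_{(L^\sharp)}\le CR^{\kappa(L^\sharp)} .
\end{equation}

Given $m$, set
$$
L=L(m)=\kappa(m)+1,\qquad\theta=\kappa(L^\sharp)+1,\qquad M(m)=\theta L .
$$
Let $M,M'\ge M(m)$ and $R\le R'\le2R$, with $R$ large. Apply \eqref{interp} with $S=R^\theta$. By \eqref{approx},
$$
\big[f^M_R-f^{M'}_{R'}\big]_m\le CR^{\theta(L-1)}R^{\theta-1-\theta L}=C/R .
$$
So, as $R$ runs through the powers of $2$, the sequence $f^M_R$ is Cauchy for $[\,\cdot\,]_m$. Its limit does not depend on $M\ge M(m)$.

Choose a power $R_m$ of $2$ so large that $f_m=f^{M(m)}_{R_m}$ is within $2^{-m}$ of this limit and $|f_m-F|_{E,L(m)}\le2^{-m}$. Then $[f_m-f_{m'}]_m\le2^{1-m}$ for $m'\ge m$. Hence $(f_m)$ converges in the quotient of $\cS(N)$ by the functions flat on $E$. Any representative $f$ of the limit satisfies (i). \qed

\section{Application to Gelfand pairs}\label{s-gel}

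We return to a general $G$ and consider spaces which are invariant on one side only. Let $H$ be a compact subgroup, with normalised Haar measure $\mu_H$. We identify functions and distributions on $G/H$ with right-$H$-invariant ones on $G$.

\subsection{Synthesis on $G/H$}

\begin{theorem}\label{gelfand}
Suppose that the $H$-fixed vectors of each $\pi\in\widehat G$ form a finite-dimensional space, as is the case when $(G,H)$ is a Gelfand pair. Then every weak-$*$ closed $G$-invariant subspace $W$ of $\cS'(G/H)$ is the closed linear span of the exponential polynomials it contains.
\end{theorem}

\begin{proof}
Let $I$ be the closure in $\cA$ of the annihilator of $W$ in $\cS(G/H)$. Let $f\in\cS(G/H)$ be annihilated by the exponential polynomials in $W$. Fix $a\in\cA_c$, $\pi\in\widehat G$ and a polynomial representation $V$, and put $\rho=V\otimes\pi$. As in the proof of Theorem \ref{main}, it suffices by Proposition \ref{local} to show that $\rho(a*f)\in\rho(a*I)$.

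By Lemma \ref{finite}, $\rho$ has a finite filtration with irreducible unitary quotients. So $\rho(\mu_H)$ has finite rank. If this rank is zero, then $\rho(f)=0$ and we are done.

Otherwise some quotient $\sigma\subset\tau\otimes\pi$, with $\tau$ unitary and finite-dimensional, has a non-zero $H$-fixed vector. Then $\sigma(C^*(G))$ contains a non-zero operator of finite rank. By (F2), it consists of compact operators. Since $\pi\subset\tau^*\otimes\sigma$, the same holds for $\pi(\cA)$, and hence for $\rho(\cA)$. Take $a'\in\cA_c$ with $a'*a=a$. The range of $\rho(a)$ is fixed by the compact operator $\rho(a')$, so it is finite-dimensional.

Thus the operators $\rho(a*g*\mu_H)$, $g\in\cA$, form a finite-dimensional space. Suppose that $\rho(a*f)\notin\rho(a*I)$. Then some functional
$$
g\longmapsto\sum_j\lan\rho(a)\rho(g)\rho(\mu_H)v_j,v'_j\ran
$$
annihilates $I$ but not $f$. It is a right-$H$-invariant exponential polynomial in $W$, which is a contradiction.
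\end{proof}

In particular, the tempered solutions of any system of invariant differential equations on such a space are limits of finite sums of exponential polynomial solutions. For the commutative algebra of a Gelfand pair we obtain the following.

\begin{corollary}\label{spherical}
Let $(G,H)$ be a Gelfand pair. Every closed ideal of $\cS(H\backslash G/H)$ is an intersection of closed ideals of finite codimension. This applies to $\cS(N)^K$ for every nilpotent Gelfand pair $(N,K)$.
\end{corollary}

\begin{proof}
Let $I$ be a closed ideal and $f\in\cS(H\backslash G/H)\setminus I$.Since $\mu_H*\cS(G)*I\subset I$, the function $f$ is not in the closed span of $\cS(G)*I$. By Theorem \ref{gelfand}, some exponential polynomial $\omega$ annihilates $I$ but not $f$.

For suitable $V$ and $\pi$, $\omega$ also annihilates the kernel $J$ of $V\otimes\pi$ in $\cS(H\backslash G/H)$. This ideal has finite codimension, because $(V\otimes\pi)(\mu_H)$ has finite rank. So $I+J$ is a closed ideal of finite codimension which does not contain $f$.
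\end{proof}

\subsection{Failure of one-sided synthesis}

The finiteness hypothesis in Theorem \ref{gelfand} cannot be dropped. Let $H_1$ be the three-dimensional Heisenberg group, with central derivative $\partial_t$.

\begin{proposition}\label{failure}
There is a non-zero weak-$*$ closed left-invariant subspace of $\cS'(H_1)$ which contains no eigenvector of $\partial_t$. It contains no non-zero exponential polynomial, even if distribution vectors are allowed in \eqref{exppol}.
\end{proposition}

\begin{proof}
Let $\pi_\lambda$, $\lambda>0$, be the Schr\"odinger representations, and let $(\phi_j)_{j\ge0}$ be the Hermite basis. We use three standard facts about $f_{ij}(\lambda)=\lan\pi_\lambda(f)\phi_j,\phi_i\ran$, see \cite{Ge}.
\begin{itemize}
\item For $f\in\cS(H_1)$, the $f_{ij}$ and their derivatives decay rapidly in $(i,j)$, locally uniformly in $\lambda$ and continuously in $f$.
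\item Every finitely supported matrix with entries in $C_c^\infty(0,\infty)$ arises from some $f\in\cS(H_1)$.
\item A tempered distribution with central character $\lambda_0>0$ has the form $f\mapsto\sum\omega_{ij}f_{ij}(\lambda_0)$, with $\omega_{ij}$ of polynomial growth.
\end{itemize}

Fix a non-zero $\zeta\in C_c^\infty(0,\infty)$ and put
$$
T(f)=\sum_{j\ge0}\int\zeta(\lambda)\,2^je^{\mathrm i2^j\lambda}f_{0j}(\lambda)\,d\lambda .
$$
One integration by parts shows that $T$ is a tempered distribution, and clearly $T\ne0$. Let $W$ be the closed span of its left translates.

Let $\omega\in W$ be an eigenvector of $\partial_t$. Its central character $\lambda_0$ lies in the support of $\zeta$. Given $i\ge0$, $j\ge1$ and $\theta\in C_c^\infty(0,\infty)$, take $f$ whose only non-zero entries are
$$
f_{ij}=\theta,\qquad f_{i0}=-2^je^{\mathrm i(2^j-1)\lambda}\theta .
$$
Then $\sum_l2^le^{\mathrm i2^l\lambda}\pi_\lambda(f)\phi_l=0$ for every $\lambda$. So $f$ annihilates all left translates of $T$, and $\omega(f)=0$. It follows that
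$$
\omega_{ij}=2^je^{\mathrm i(2^j-1)\lambda_0}\omega_{i0}.
$$
Polynomial growth forces $\omega=0$. Thus $W$ contains no eigenvector of $\partial_t$.

Finally, $W$ is stable under $\partial_t$, and the $\partial_t$-derivatives of an exponential polynomial span a finite-dimensional space. A non-zero exponential polynomial in $W$ would therefore produce an eigenvector.
\end{proof}

\end{document}
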